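\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bd}{\bar\delta}

\begin{document}

\title{Power--Law Tails of Coherent Structures in Coupled Map Lattices of Two and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a logistic coupled map lattice driven by identical noise show that the number of coherent structures falls off as a power of their size. We prove power--law lower bounds on this distribution in two and all higher dimensions, at every coupling strength. The mechanism is that the noise carries the lattice across a {\it percolation threshold}. For smoothly distributed initial values, and for times up to a power of the inverse structure parameter, the second moment of the size diverges at least logarithmically. The exponent of the distribution therefore lies {\it between 2 and 3}. For uniformly distributed initial values we obtain a weaker power. If every site also receives a very small independent noise, and the map is not fully developed, a power--law tail survives in every stationary state, with exponent at most $4+o(1)$.
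\end{abstract}

\maketitle

{\bf Keywords:} Chaos; noise; coupled map lattice; percolation.

\section{Introduction}

A noise that is common to many chaotic units can bring them close together~\cite{MB}. In a coupled map lattice (CML) this produces {\it structures}, that is, connected groups of sites with nearly equal values. Roy and Amritkar found numerically that the lengths of these structures on a chain follow a power law~\cite{RA1}. They later reported a power law for the sizes of structures on a $100\times100$ lattice~\cite{RA2}. As far as we know, this two dimensional law has had no derivation.

The existing theory of common noise deals mainly with the difference between two units. Kuramoto and Nakao explained the power laws obeyed by such differences~\cite{KN}, and there are rigorous results for the two--point motion of random systems~\cite{BS,GHL}. These do not describe connected clusters. Sornette pointed out that power laws arise when a parameter is swept through a critical point~\cite{So}. For independent percolation this can be made rigorous with the mean--field bound on the cluster size~\cite{AN}. Such bounds have been extended to several dependent models~\cite{DRT,DM}. The coherent sites of a CML are not covered by these results: they are defined by a non--Gaussian field which is not monotone in the underlying random variables.

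In this paper we show that identical noise does sweep the CML through a percolation threshold, and we bound the resulting exponent. The bound for smooth initial laws is the same for every dimension $d\ge2$ and every coupling, and it holds throughout a range of noise strengths. We then treat stationary states in the presence of weak site noise. All results are analytical.

\section{The system}

We consider the CML on $\mathbb{Z}^d$, $d\ge2$, with dynamics
\begin{equation}
x_{t+1}=PF(x_t)+\eta_t,\qquad
P\phi(i)=(1-\varepsilon)\phi(i)+\frac{\varepsilon}{2d}\sum_{j\sim i}\phi(j),
\label{dyn}
\end{equation}
where $F(x)=\mu x(1-x)$. Throughout, $3\le\mu\le4$, $0<\varepsilon<1$ and $\frac12<W\le1$. This includes the values $\mu=4$, $\varepsilon=W=0.6$ of Ref.~\cite{RA2}. The noise $\eta_t$ is uniform on $[-W,W]$, subject to the constraint that the lattice stay in the unit interval~\cite{RA3}.

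Call a history $(\eta_0,\dots,\eta_{t-1})$ {\it safe} if $|\eta_\tau|<W$ for each $\tau$ and all sites stay in $(0,1)$, for every initial configuration under consideration. The constraint can only raise the density of a safe value. Hence, on safe histories,
\begin{equation}
\text{law of (history, $x_0$)}\ \ge\ (2W)^{-t}\,d\eta_0\cdots d\eta_{t-1}\times\text{law of }x_0 .
\label{safe}
\end{equation}
We use no other property of the constraint, so our results also hold if values are clipped or reduced modulo 1.

A site is {\it coherent} if it differs from each of its $2d$ neighbors by at most the structure parameter $\delta$. A structure is a connected component of coherent sites. Let $\C_t$ be the structure containing the origin, empty if the origin is not coherent. The mean number per site of structures of finite size $s$ is $n_t(s)=\Pr(|\C_t|=s)/s$. We define its exponent by
\begin{equation}
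\alpha=1+\sup\Big\{p:\ \sum_s s^p\,n_t(s)<\infty\Big\}.
\end{equation}
If $n_t(s)$ follows a power law, then $\alpha$ is its exponent. An exponential or stretched exponential decay gives $\alpha=\infty$. Since $\sum_s s\,n_t(s)\le1$, we always have $\alpha\ge2$.

It is convenient to put $z=\mu(x-\frac12)$ and $a_t=\mu\eta_t+\mu^2/4-\mu/2$. Then
\begin{equation}
z_{t+1}=a_t-Pz_t^2 .
\label{z}
\end{equation}
The unit interval becomes $|z|\le\mu/2$, and $\delta$ becomes $\bd=\mu\delta$. Every $a_t\in[0,\mu^2/4]$ corresponds to $|\eta_t|\le\frac12<W$.

The initial values are independent and identically distributed. We assume that $Y_i=z_0(i)^2$ has a density $\rho$, and let $[y_-,y_+]$ be the smallest interval that supports it. We require that $y_+-y_-<\mu$, which is automatic for $\mu<4$. We also require that $\rho$ be bounded on compact subsets of $(y_-,y_+)$, and that for some $\beta\in(0,2]$
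\begin{equation}
\tfrac12\int\Big(\sqrt{\rho(y+h)}-\sqrt{\rho(y)}\Big)^2dy\le C|h|^\beta .
\label{hel}
\end{equation}
If $x_0(i)$ is uniform on a subinterval of $[0,1]$, with endpoints different from $0$ and $1$ when $\mu=4$, these conditions hold with $\beta=\frac12$.

We call a density {\it regular} if (\ref{hel}) holds with $\beta=2$ and its distribution function $\Phi$ satisfies
\begin{equation}
2\Phi(1-\Phi)\le C_0\,\rho\quad\text{almost everywhere.}
\label{poi}
\end{equation}
Any smooth positive multiple of $(y-y_-)^2(y_+-y)^2$ is regular. Thus every initial law considered here is a limit in total variation of regular ones.

Below, $|i|$ and $\|\phi\|$ are supremum norms, $B_L=\{|i|\le L\}$ and $\partial B_L=\{|i|=L\}$. We write $\nabla_e\phi$ for the difference of $\phi$ across a bond $e$. The letters $c$ and $C$ denote positive constants.

\section{Results and discussion}

\subsection{Distribution of $n(s)$ vs.\ $s$}

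\noindent{\bf Theorem 1.} {\it Fix $d,\mu,\varepsilon,W$ and $\rho$ as above. There is $\gamma>0$ such that the following holds for all sufficiently small $\delta$ and all times
\begin{equation}
(\log\log\delta^{-1})^3\le t\le\delta^{-\gamma}.
\label{times}
\end{equation}
(a) If $\rho$ is regular, then
\begin{equation}
\liminf_{S\to\infty}\ \frac1{\log S}\sum_s s\,\min(s,S)\,n_t(s)>0 .
\label{main}
\end{equation}
In particular $\sum_s s^2n_t(s)=\infty$, and $2\le\alpha\le3$.

\noindent(b) For any $\rho$ as above,}
\begin{equation}
\liminf_{S\to\infty}\ S^{\,d-1+d/\beta}\sum_{s\ge S}s\,n_t(s)>0 .
\end{equation}

The logarithm in (\ref{main}) is what the law $n(s)\propto s^{-3}$ would give. Only finite structures are counted, so the divergence is not caused by coherence of the full lattice.

One expects that 3 is the best bound independent of $d$, for the following heuristic reason. Near a percolation threshold, cluster numbers have the scaling form $s^{-\tau_p}\Psi((p-p_c)s^{\sigma_p})$. Averaging over $p$ gives $\alpha=\tau_p+\sigma_p$~\cite{So,SA}. This equals $3$ for $d>6$ and $223/91\approx2.45$ for $d=2$. We do not prove these values. The exponent fitted in Ref.~\cite{RA2} for $d=2$ is slightly below the one dimensional value, which is about $2.2$ at $W=0.6$.

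The proof of Theorem 1 occupies the next three subsections.

\subsection{Percolation of coherent sites}

For a fixed history, coherence of a site is a local function of independent variables. We therefore consider the following setting. Each site carries finitely many independent real variables, with the same law at every site. A field $g(i)$ is a fixed function of the variables within distance $r\ge1$ of $i$. This function has Lipschitz constant $K$ for the supremum norm.

Call $i$ {\it open at level $\theta$} if $g(i)\le\theta$, and let $\C$ be the open cluster of the origin. Put
\[
f(\theta)=\Pr(|\C|=\infty),\qquad \Theta=\inf\{\theta:f(\theta)>0\}.
\]
If $g$ is changed by at most $\nu$ everywhere, then $\Theta$ changes by at most $\nu$.

The first lemma is the usual path counting argument. It does not need translation invariance.

\medskip\noindent{\bf Lemma 1.} {\it Let the state of each site depend only on independent variables within distance $r$. If the supremum over sites of the probability of being open is less than $(4r+3)^{-d}$, there is almost surely no infinite open cluster.}

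\noindent{\it Proof.} Take an infinite self--avoiding open path starting at $i_0$. Let $i_{l+1}$ be the site that follows its last visit to $i_l+B_{2r}$. The sites $i_l$ are more than $2r$ apart, so their states are independent. Given $i_l$, there are at most $(4r+3)^d$ choices for $i_{l+1}$. The expected number of open sequences of length $l$ therefore tends to zero. $\square$

\medskip
The next proof follows Duminil-Copin, Raoufi and Tassion~\cite{DRT}. We replace Russo's formula by (\ref{poi}), so no monotonicity in the variables is needed. Related inequalities for Gaussian fields are in Refs.~\cite{MV,DM}.

\medskip\noindent{\bf Lemma 2.} {\it Suppose every variable satisfies (\ref{poi}), and put $C_1=2C_0K(2r+3)^d$. Then for $\theta>\Theta$,}
\[
f(\theta)\ge\frac{\theta-\Theta}{C_1+\theta-\Theta}.
\]

\noindent{\it Proof.} Let $f_L(\theta)$ be the probability that an open path joins $0$ to $\partial B_L$. Set $f_0=1$ and $\Sigma_L=f_0+\dots+f_{L-1}$.

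We use the OSSS inequality~\cite{OSSS}, which is valid on any finite product of probability spaces~\cite{DRT}. It states that if an algorithm decides an event by revealing variables one at a time, then the variance of its indicator is at most $\sum_j{\rm Rev}_j\,{\rm Inf}_j$. Here ${\rm Rev}_j$ is the probability that variable $j$ is revealed. ${\rm Inf}_j$ is the probability that resampling it changes the indicator.

For $1\le k\le L$, decide our event by exploring the open clusters of $\partial B_k$ inside $B_L$. A variable is revealed only if some $i\in B_L$ within distance $r+1$ of it lies on $\partial B_k$ or is joined to it. For given $i$ this has probability at most $f_{||i|-k|}$, and $\sum_kf_{||i|-k|}\le2\Sigma_L$. Averaging over $k$ gives
\begin{equation}
f_L(1-f_L)\le2(2r+3)^d\,\frac{\Sigma_L}{L}\sum_j{\rm Inf}_j(\theta).
\label{osss}
\end{equation}

The event equals $\{V\le\theta\}$, where $V$ is the minimum over paths of the maximum of $g$ along the path. The function $V$ is $K$--Lipschitz, so $\sum_j|\partial_jV|\le K$ almost everywhere. For independent copies $Y,Y'$ of one variable and a Lipschitz function $\phi$, (\ref{poi}) gives
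\[
\E|\phi(Y)-\phi(Y')|\le\int|\phi'|\,2\Phi(1-\Phi)\le C_0\,\E|\phi'(Y)| .
\]
Let $\psi$ truncate to $[\theta_1,\theta_2]$, and let $V^{(j)}$ be $V$ with variable $j$ resampled. Then
\[
\int_{\theta_1}^{\theta_2}{\rm Inf}_j\,d\theta=\E|\psi(V)-\psi(V^{(j)})|
\le C_0\,\E\big[|\partial_jV|;\ \theta_1<V<\theta_2\big].
\]
Summing over $j$ and using (\ref{osss}), we get for $L\ge L_0$
\[
\big(1-f_{L_0}(\theta_2)\big)\int_{\theta_1}^{\theta_2}\frac{f_L}{\Sigma_L}\,d\theta
\le C_1\frac{f_L(\theta_2)}{L}.
\]
Sum over $L_0\le L\le L_1$, and use $f_L/\Sigma_L\ge\log(\Sigma_{L+1}/\Sigma_L)$. If $\theta_1>\Theta$, then on the range of integration $\Sigma_{L_1+1}/\Sigma_{L_0}\ge L_1f(\theta_1)/L_0>0$. Divide by $\log L_1$, and let first $L_1$ and then $L_0$ tend to infinity. This gives $(1-f(\theta_2))(\theta_2-\theta_1)\le C_1f(\theta_2)$. Finally let $\theta_1\downarrow\Theta$. $\square$

\medskip
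Relative entropy bounds for exploration algorithms are due to Dewan and Muirhead, who combined them with bounds like Lemma 2 to estimate critical exponents~\cite{DM}; see also Ref.~\cite{Hu}. A shifted density of bounded support has infinite relative entropy, so we use the Hellinger distance instead. The next lemma is a form of its known chain rule~\cite{Ja}, and we include a proof.

\medskip\noindent{\bf Lemma 3.} {\it Let the variables at each site have density $\rho$ under $\Pr$ and $\tilde\rho$ under $\widetilde\Pr$. Put $H=\frac12\int(\sqrt\rho-\sqrt{\tilde\rho})^2$. If an algorithm decides an event $\mathcal A$ after revealing a bounded random number $Q$ of sites, then}
\[
\widetilde\Pr(\mathcal A)\le4\Pr(\mathcal A)+16H\,\E Q .
\]

\noindent{\it Proof.} Continue the sequence of revealed values by independent dummy values after the algorithm halts. This sequence is i.i.d.\ under either law, and $Q$ is a stopping time for it. Let $Z_l$ be the product of $\sqrt{\tilde\rho/\rho}$ over its first $l$ terms. Let $Q'$ be the smaller of $Q$ and the first $l$ with $Z_l\in[2,\infty]$.

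Under $\Pr$ each factor has mean $1-H$, so
\[
1-\E Z_{Q'}=H\,\E\sum_{l<Q'}Z_l\le2H\,\E Q .
\]
The two densities $\pi,\tilde\pi$ of the sequence stopped at $Q'$ therefore satisfy $\int(\sqrt\pi-\sqrt{\tilde\pi})^2\le4H\,\E Q$. Where $Z_{Q'}\ge2$ we have $\tilde\pi\le4(\sqrt{\tilde\pi}-\sqrt\pi)^2$. Elsewhere $Q'=Q$ and $\tilde\pi\le4\pi$. Integrating over these two sets proves the claim. $\square$

\medskip
To decide whether $|\C|\ge S$, it is enough to examine $1+2d\min(|\C|,S)$ sites. Each examination reveals at most $(2r+1)^d$ sites. Hence
\begin{equation}
\widetilde\Pr(|\C|=\infty)\le4\Pr(|\C|\ge S)+Cr^dH\,\big[1+\E\min(|\C|,S)\big].
\label{cmp}
\end{equation}

\subsection{Stability analysis}

Lemma 2 concerns a change of level, while Lemma 3 concerns a change of law. The noise supplies both. The value $a_{t-2}$ acts as a level. The value $a_0$ shifts the law of the $Y_i$, because $z_1=-P(Y-a_0)$. We now show that a change of $a_0$ alone can take the lattice across the threshold.

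Write a history as $(h,m,\omega)$. Here $a_0=\frac12(y_++y_-)+h$, the parameter $m$ is $a_{t-2}$ minus a constant, and $\omega$ lists the remaining $a_\tau$.

\medskip\noindent{\bf Lemma 4.} {\it There are $h_0,\gamma>0$ with the following property for small $\delta$ and $t$ as in (\ref{times}). There exist a nonempty open set $U$ of pairs $(m,\omega)$ with $m>0$, and a field $g$ depending on $(h,\omega)$ but not on $m$, such that for $(m,\omega)\in U$ and $0\le h\le h_0$:

(i) the history is safe;

(ii) $g$ has range $t+1$ and is Lipschitz in $(Y,h)$, and a site $i$ is coherent at time $t$ if and only if $g(i)\le1/m$;

(iii) the critical level of $g$ satisfies $\Theta(0,\omega)<1/m<\Theta(h_0,\omega)$.}

\medskip\noindent{\it Proof.} We construct one pair $(m,\omega)$, and take for $U$ a neighborhood of it. Constants in this proof do not depend on $\delta$ or $t$.

\smallskip{\it Step 1: folding.} Put $R_1=\frac12(y_+-y_-)<\mu/2\le2$ and $R_{\tau+1}=R_\tau^2/2$. This sequence decreases to zero. Fix $k\ge2$ with $R_k<1$, and take $a_\tau=R_{\tau+1}$ for $1\le\tau<k$. Define
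\[
R_1(h)=R_1+h,\qquad R_{\tau+1}(h)=R_\tau(h)^2-R_{\tau+1}.
\]
Then $R_\tau(0)=R_\tau$, and $R_\tau(h)$ is strictly increasing in $h\ge0$. By (\ref{z}), $\|z_\tau\|\le R_\tau(h)$ for $1\le\tau\le k$. Equality holds for the constant configuration $Y\equiv y_-$.

Choose $h_0>0$ so small that these steps are safe, that $R:=R_k(h_0)<1$, and that $R_k=R^{1+\kappa}$ with $0<\kappa\le\frac14$. Set $\gamma=\kappa/(32d)$.

\smallskip{\it Step 2: superstable contraction.} Choose an integer $T$ such that
\[
A:=R^{2^T}\in[\delta^{1/2},\delta^{1/4}].
\]
Put $N=t-k-T$. Since $T=O(\log\log\delta^{-1})$, (\ref{times}) gives for small $\delta$
\[
N\ge\max(8,t/2),\qquad k+T\le\tfrac12\sqrt N,\qquad 4N\le A^{-1/4}.
\]
Define $\lambda>0$ by $(2\lambda)^N=\bd A^{-1-\kappa/2}$. The right side lies in $[\delta,1]$. Hence $1\ge2\lambda\ge\delta^{1/8}\ge A^{1/2}$.

Take $a_\tau=0$ for $k\le\tau<k+T-1$, and $a_{k+T-1}=\lambda$. Then $z_{k+T}=\lambda+u_0$ with $\|u_0\|\le R_k(h)^{2^T}$. So $\|u_0\|\le A$ for all $h\le h_0$, and $\|u_0\|\le A^{1+\kappa}$ for $h=0$.

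\smallskip{\it Step 3: linear evolution.} Take $a_\tau=\lambda+\lambda^2$ from now on, except that $a_{t-2}=m+\lambda^2$. Our reference value of $m$ is $\lambda$. The deviations of $z$ from $\lambda$ obey
\[
u_{\tau+1}=-P(2\lambda u_\tau+u_\tau^2),
\]
and $z_{t-1}=m+u$ with $u=u_{N-1}$.

Put $v_\tau=u_\tau/(-2\lambda)^\tau$. Then $\|v_{\tau+1}-Pv_\tau\|\le\|v_\tau\|^2/(2\lambda)$. By induction, $\|v_\tau\|\le2A$ for $\tau<N$, and
\begin{equation}
u=(-2\lambda)^{N-1}(P^{N-1}u_0+\mathcal E),\qquad\|\mathcal E\|\le4NA^{3/2}\le A^{5/4}.
\label{lin}
\end{equation}
In particular the history is safe. Moreover $\|u\|\le2\bd A^{-\kappa/2}/(2\lambda)\le2\bd\,\delta^{-3/16}$, so $\|u\|^2\le\bd/4$.

At the last step,
\[
\nabla_ez_t=-(2mb_e+q_e),\qquad b_e=\nabla_ePu,\quad q_e=\nabla_eP(u^2).
\]
Neither $b_e$ nor $q_e$ depends on $m$, and $|q_e|\le\bd/4$. Define
\[
g(i)=\max_{e\ni i}\ \max\Big\{\frac{2b_e}{\bd-q_e},\ \frac{-2b_e}{\bd+q_e}\Big\}.
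\]
Property (ii) holds as long as $m>0$ and $|q_e|\le\bd/2$. By (\ref{lin}),
\begin{equation}
\tfrac23\,G(i)\le\lambda g(i)\le2\,G(i),\qquad
G(i)=A^{-1-\kappa/2}\max_{e\ni i}|\nabla_e(P^Nu_0+P\mathcal E)| .
\label{G}
\end{equation}
For $h=0$ this gives $\lambda g\le8A^{\kappa/2}\le\frac12$ at every site. Hence $\Theta(0,\omega)\le1/(2\lambda)$.

\smallskip{\it Step 4: no percolation at $h=h_0$.} Let $e$ join $0$ to the unit vector $e_1$. By (\ref{G}), $g(0)\le2/\lambda$ implies
\begin{equation}
|X|\le4A^{1+\kappa/2},\qquad X:=\nabla_eP^Nu_0=\sum_iw(i)u_0(i).
\label{small}
\end{equation}
Here $w(i)=P^N(e_1,i)-P^N(0,i)$. The walk $P$ is symmetric and aperiodic. The local limit theorem for differences~\cite{LL} gives, uniformly in $i$,
\[
N^{(d+1)/2}w(i)=-\partial_1\varphi(i/\sqrt N)+o(1),
\]
where $\varphi$ is a centered isotropic Gaussian density. Thus
\begin{equation}
w(i)\ge cN^{-(d+1)/2}\quad\text{on the cube }\Lambda=\{i:|i-2\sqrt Ne_1|\le\sqrt N\}.
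\label{w}
\end{equation}

Let $\zeta_\tau$ be the orbit of the constant configuration $Y\equiv y_-$. It does not vanish, and $|\zeta_{k+\tau}|=R^{2^\tau}$ for $0\le\tau<T$. Put $R'=R^{1+\kappa/4}$, and fix $\ell\ge1$ with $(1-\varepsilon)R^{2^\ell}>R'^{\,2^\ell}$. For small $\delta$ we have $\ell<T$.

Choose a compact interval $I\subset(y_-,y_+)$ of positive probability. Call $j$ {\it good} if $Y\in I$ throughout the block $j+B_{2k+\ell}$. By continuity, $I$ can be taken so close to $y_-$ that at a good site:
\begin{itemize}
\item $z_\tau$ has the sign of $\zeta_\tau$ on $j+B_k$ for $1\le\tau\le k$;
\item $|z_\tau(j)|\ge|\zeta_\tau|/2$ for $1\le\tau\le k+\ell$;
\item $(1-\varepsilon)|z_{k+\ell}(j)|\ge R'^{\,2^\ell}$.
\end{itemize}
During Step 2 we have $|z_{\tau+1}(j)|\ge(1-\varepsilon)z_\tau(j)^2$. The last property therefore propagates:
\[
(1-\varepsilon)|z_{k+\tau}(j)|\ge R'^{\,2^\tau}\qquad(\ell\le\tau<T).
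\]

Now consider $D_\tau=\partial z_\tau/\partial Y_j$. It is supported in $j+B_\tau$ and obeys
\[
D_1=-P(\cdot,j),\qquad D_{\tau+1}=-2P(z_\tau D_\tau).
\]
For $\tau\le k$, the field $z_\tau$ has one sign on the support of $D_\tau$. For $k<\tau<k+T$, we have $z_\tau\le0$ everywhere. So each $D_\tau$ with $\tau\le k+T$ has one sign, the same for all configurations in which $j$ is good. Consequently $|D_{\tau+1}(j)|\ge2(1-\varepsilon)|z_\tau(j)||D_\tau(j)|$, and
\[
|D_{k+T}(j)|\ge c\prod_{\tau=\ell}^{T-1}R'^{\,2^\tau}\ge cA^{1+\kappa/4}.
\]
If $j$ lies within $\frac12\sqrt N$ of the center of $\Lambda$, then $D_{k+T}$ is supported in $\Lambda$. By (\ref{w}), $X$ is then monotone in $Y_j\in I$, with slope at least $cN^{-(d+1)/2}A^{1+\kappa/4}$ in absolute value.

There are at least $cN$ such sites $j$ with disjoint blocks. The probability that none is good is at most $e^{-cN}$. Otherwise, condition on the first good site $j$ and on all variables except $Y_j$. Then $Y_j$ has a bounded density on $I$, and (\ref{small}) yields
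\[
\Pr\big(g(0)\le2/\lambda\big)\le e^{-cN}+CN^{(d+1)/2}\delta^{\kappa/16}.
\]
Since $\gamma(3d+1)/2<\kappa/16$, this is less than $(4t+7)^{-d}$ for small $\delta$. Lemma 1 gives $\Theta(h_0,\omega)\ge2/\lambda$.

Finally, $u=\lambda^2-Pz_{t-2}^2$ depends continuously on $\omega$, uniformly in $(Y,h)$. Safety, the bound $|q_e|\le\bd/2$ and the inequalities (iii) therefore persist near our pair $(\lambda,\omega)$. $\square$

\subsection{Averaging over the noise}

We now prove Theorem 1. Write $\Pr_h$ and $\E_h$ for the law of the lattice with history $(h,m,\omega)$. Constants may now depend on $(m,\omega)$, $\delta$ and $t$. A change from $h$ to $h'$ is a shift of all the $Y_i$. So Lemma 3 applies with $H\le C|h-h'|^\beta$.

\smallskip{\it Part (a).} Fix $\omega$. The function $h\mapsto\Theta(h,\omega)$ is Lipschitz. The points where its derivative vanishes or does not exist have an image of measure zero. By Lemma 4(iii), for almost every $(m,\omega)\in U$ there is thus an $h_*\in(0,h_0)$ at which $\Theta=1/m$ and $\partial_h\Theta\ne0$.

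For small $\Delta>0$, label the two points $h_*\pm\Delta$ as $h$ and $h'$ so that
\[
\Theta(h,\omega)>1/m,\qquad\Theta(h',\omega)\le1/m-c\Delta .
\]
At $h$ all structures are finite. At $h'$, Lemma 2 gives $\Pr_{h'}(|\C_t|=\infty)\ge c\Delta$. Inserting this in (\ref{cmp}), with $\beta=2$, we find
\[
c\Delta\le4\Pr\nolimits_h(|\C_t|\ge S)+C\Delta^2\big[1+\E_h\min(|\C_t|,S)\big].
\]
If $\Delta\ge S^{-1/2}$, the first term on the right is at most $4\Delta^2\,\E_h\min(|\C_t|,S)$. Therefore
\[
\E_h\min(|\C_t|,S)\ge c/\Delta\qquad(S^{-1/2}\le\Delta\le\Delta_0),
\]
where $\Delta_0>0$ does not depend on $S$. Integrating over $\Delta$ gives
\[
\liminf_{S\to\infty}\frac1{\log S}\int_0^{h_0}\E_h\big[\min(|\C_t|,S);\ |\C_t|<\infty\big]\,dh>0 .
\]
Integrate over $U$, and use Fatou's lemma and (\ref{safe}). This proves (\ref{main}).

\smallskip{\it Part (b).} For $(m,\omega)\in U$, let $h_*<h_0$ be the largest solution of $\Theta(h,\omega)=1/m$. All structures are finite for $h_*<h\le h_0$. Let $L\ge t+1$, and let $\mathcal A$ be the event that an open path joins $B_L$ to $\partial B_{3L}$.

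Group the variables into blocks $Lv+[0,L)^d$, and declare $v$ open if the translate of $\mathcal A$ by $Lv$ occurs. This coarse model has range 4, and it percolates whenever the original one does. By Lemma 1, $\mathcal A$ has probability at least $19^{-d}$ at every level above $\Theta$. By right continuity in the level, $\Pr_{h_*}(\mathcal A)\ge19^{-d}$.

The event $\mathcal A$ depends on at most $(8L+1)^d$ sites. Lemma 3 thus gives $\Pr_h(\mathcal A)\ge c$ for $0<h-h_*\le cL^{-d/\beta}$. On $\mathcal A$, some site of $\partial B_L$ belongs to a structure of at least $L$ sites. For these $h$ we conclude that
\[
\Pr\nolimits_h(L\le|\C_t|<\infty)\ge cL^{1-d}.
\]
Integrate over $h$ and then over $U$, as before. $\square$

\section{CML with weak site noise}

The upper limit in (\ref{times}) arises because diffusion smooths the initial randomness. It disappears if the noise is not perfectly identical.

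Add $\sigma\xi_t(i)$ to the right side of (\ref{z}), where the $\xi_t(i)$ are independent with a bounded regular density on $[-1,1]$. The value $\eta_t$ is drawn before $\xi_t$, and is constrained to keep the lattice in the unit interval for every $\xi_t$. The analogue of (\ref{safe}) then holds. The permitted $\sigma$ may be far smaller than any power of $\delta$.

\medskip\noindent{\bf Theorem 2.} {\it Let $\mu<4$ and $p>2$. For all sufficiently small $\delta$, all $\sigma$ with
\[
\exp(-\delta^{-1/(8d)})\le\sigma\le\delta/2,
\]
and every initial configuration,
\[
\lim_{t\to\infty}\E\big[|\C_t|^p;\ |\C_t|<\infty\big]=\infty ,
\]
uniformly in the initial configuration. In particular, every stationary state has $2\le\alpha\le p+2$.}

\medskip\noindent{\it Proof.} We prescribe the last steps before time $t$ in three stages. All of them are safe for small $\delta$.

\smallskip{\it Folding.} If $\|z\|\le R$ and $|a-R^2/2|\le\sigma$, then after one step $\|z\|\le R^2/2+2\sigma$. Initially $R=\mu/2<2$. So a fixed number $k_0$ of such steps gives $\|z\|\le3\sigma$, with a probability bounded below uniformly in the starting configuration.

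\smallskip{\it Forgetting.} Take $k$ steps with $|a|\le\sigma$. They have probability at least $(\sigma/4)^k$ and preserve $\|z\|\le3\sigma$. Each multiplies the distance between two solutions by at most $6\sigma$. Let $z^0$ be the solution that is reset to zero at the start of this stage and sees the same noises afterwards.

\smallskip{\it Amplification.} Choose $N$ such that
\[
A:=\sigma(3/2)^N\in[\delta^{3/4},\tfrac32\delta^{3/4}].
\]
Then $c\log\delta^{-1}\le N\le C\delta^{-1/(8d)}$. Take one step with $a=3/4$, which gives $z^0=3/4+u_0$ with $\|u_0\|\le2\sigma$. Follow it with $N-2$ steps with $a=21/16$, one step with $a=m+9/16$, and one with $a=0$. Here $0\le m\le3/4$. Then
\[
u_{\tau+1}=-P\big(\tfrac32u_\tau+u_\tau^2\big)+\sigma\xi,\qquad z^0_{t-1}=m+u_{N-1},
\]
and by induction $\|u_\tau\|\le5\sigma(3/2)^\tau$. As before, $\nabla_ez_t^0=-(2mb_e+q_e)$, with $b_e$ and $q_e$ independent of $m$. Now $|q_e|\le25A^2+2\sigma\le0.4\,\bd$.

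Put $g(i)=\max_{e\ni i}|\nabla_ez^0_t|$, and let $\Theta(m)$ be its critical level. Clearly $\Theta(0)\le0.4\,\bd$.

For $m=3/4$, condition on everything except the layer of variables $\xi$ that enters $u_0$ directly. The field $g$ then has range $N+1$. Summing the quadratic terms in the recursion gives, for the bond $e$ from $0$ to $e_1$,
\[
\nabla_ez_t^0=(-1)^NA\sum_iw(i)\xi(i)+\text{const}+O(A^2).
\]
By (\ref{w}) and the bounded density of $\xi$, each site is open at level $2\bd$ with conditional probability at most $C\delta^{1/4}N^{(d+1)/2}$. This is less than $(4N+7)^{-d}$ for small $\delta$. Lemma 1 gives $\Theta(3/4)\ge2\bd$.

From now on $\delta$ and $\sigma$ are fixed, and constants are independent of $k$ and of the values of $a$ in the second stage. The field $g$ has range $r=k+N+2$. Because the second stage contracts, its Lipschitz constants in $\xi$, in $m$ and in the other values of $a$ in the third stage are bounded. Those other values may therefore vary in a fixed neighborhood, while keeping
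\[
|q_e|\le\bd/2,\qquad\Theta(0)\le\bd/2,\qquad\Theta(3/4)\ge3\bd/2 .
\]
The corresponding field built from the true solution $z_t$ differs from $g$ by at most $\nu:=C(6\sigma)^k$.

For $m'>m>0$ we have the identity
\[
2m'b_e+q_e=\frac{m'}m(2mb_e+q_e)-\Big(\frac{m'}m-1\Big)q_e .
\]
It implies $\Theta(m')-\Theta(m)\ge(m'/m-1)(\Theta(m)-\bd/2)$. So $\Theta$ increases with slope at least $\bd/3$ once $\Theta\ge3\bd/4$.

Let $\Theta(m_*)=\bd$. Since $\Theta$ is Lipschitz, $m_*$ is bounded away from $0$ and $3/4$. Put $\Delta=6\nu/\bd$. For large $k$,
\[
\Theta(m_*-\Delta)\le\bd-2\nu,\qquad
\Theta(m)\ge\bd+2\nu\quad\text{for }m\in[m_*+\Delta,\,m_*+2\Delta].
\]
For such $m$, the true structure $\C_t$ is finite. It contains the cluster $\C$ of $g$ at level $\bd-\nu$.

At this level and at parameter $m_*-\Delta$, Lemma 2 gives an infinite cluster with probability at least $c\nu r^{-d}$. A change of $m$ is a shift of the variables $\xi_{t-2}(i)$, so (\ref{cmp}) applies with $H\le C\nu^2$. Letting $S\to\infty$ there, we obtain for large $k$
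\[
\E|\C|\ge c\,\nu^{-1}r^{-2d}.
\]

The histories used have total probability at least $c(\sigma/4)^k\nu$. By Jensen's inequality, for large $k$ and every $t\ge k_0+k+N+1$,
\[
\E\big[|\C_t|^p;\ |\C_t|<\infty\big]\ \ge\ c\,k^{-2dp}\Big[\frac{(6\sigma)^{2-p}}{24}\Big]^k .
\]
The bracket exceeds 1 for small $\delta$, and $k$ is arbitrary. This proves the limit. Starting from a stationary state gives $\sum_ss^{p+1}n(s)=\infty$, hence $\alpha\le p+2$. $\square$

\section{Conclusion}

The power law of structure sizes in a two dimensional CML with identical noise was a numerical observation. We have proved that a power--law tail is present, in the sense of a finite exponent $\alpha$, in every dimension $d\ge2$ and at every coupling. For regular initial laws $2\le\alpha\le3$. With very weak site noise and $\mu<4$, every stationary state has $\alpha\le4+o(1)$ as $\delta\to0$. In both cases the tail comes from noise histories that bring the coherent sites close to a percolation threshold.

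These results have definite limits. They bound the exponent but do not determine it, and they do not give pointwise asymptotics for $n(s)$. The prefactors are very small, and in Theorem 1 they depend on $t$. We have not estimated how small $\delta$ must be. The stationary state with exactly identical noise remains open. We have also not treated the lifetimes of structures, or the bell--shaped dependence on $W$ reported in Ref.~\cite{RA2}.

\end{document}
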